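\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\iso}{\cong}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\dg}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\newtheorem{thm}{Theorem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Degroupoidification by Division}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Degroupoidification, due to Baez, Hoffnung and Walker, is a functor that
turns tame spans of groupoids into linear operators.  We give a short
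proof of their theorem, in its full generality and starting from the
definitions.  The proof rests on a rule of division: if every object of
a groupoid has exactly $n$ morphisms into a fixed finite set $F$ of
objects, the groupoid has cardinality $|F|/n$.  One use of this rule
shows that composing spans multiplies their matrices, whether or not the
spans are tame.  The existence and uniqueness of the operator, its
explicit formula, the criterion for tameness and the preservation of
composites follow in a few lines each.  The count needs no skeleta,
homotopy fibers or Euler characteristics, and it never replaces a
groupoid by an equivalent one.
\end{abstract}

\section{Introduction}\label{intro}

`Degroupoidification' is a way of reading a span of groupoids as a
matrix of real numbers.  Baez, Hoffnung and Walker \cite{BHW} use it to
find the combinatorics behind Feynman diagrams, Hecke algebras and Hall
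algebras.  All three applications stand on one theorem: a `tame' span
acts as a linear operator, and composing spans composes the operators.
What makes this theorem nontrivial is that the numbers come from
groupoid cardinality \cite{BaezDolan},
\[  |X| = \sum_{\textrm{isomorphism classes } [x]} \frac{1}{|\Aut(x)|}, \]
while spans are composed by weak pullback, which changes isomorphism
classes and automorphism groups in a complicated way.

For example, take subgroups $H$ and $K$ of a finite group $G$, and view
all three as one-object groupoids.  In the weak pullback of the two
inclusions, an object is an element $\alpha \in G$, and a morphism from
$\alpha$ to $\alpha'$ is a pair $(h,k) \in H \times K$ with
$h\alpha = \alpha' k$.  The isomorphism classes are the double cosets
$H \alpha K$.  If $G = S_3$ and $H = K$ has order two, there are two
of these, with automorphism groups of orders $2$ and $1$.  So the
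cardinality is $\frac12 + 1 = \frac32$.

But we did not need to find the double cosets.  There are $6$ objects,
each has $4$ morphisms leaving it, and $6/4 = 3/2$.  When $H$ is
trivial the same division gives Lagrange's theorem, that $K$ has
$|G|/|K|$ cosets.  The theorem of Baez, Hoffnung and Walker thus
contains Lagrange's, and some counting is unavoidable.  Our aim is to
prove it with no more counting than this.

At first the method seems useless for groupoids like that of finite
sets, which have far too many objects.  The remedy is to count
{\it only the morphisms that land in a chosen finite set $F$ of
objects}.  If each object has $n$ of these, the cardinality is still
$|F|/n$.  Every weak pullback is a disjoint union of pieces in which
there is an evident choice of $F$, and adding up their cardinalities
is matrix multiplication.

Let us compare this with earlier proofs.  The original argument
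\cite{GME,BHW} shows that a span respects all linear relations among
the vectors it acts on.  It first passes to skeleta, which requires
proving that weak pullbacks and full inverse images respect
equivalence.  It then distributes the weak pullback over one-object
groupoids and counts the morphisms out of each object.  Preservation of
composites is deduced from the associativity of weak pullbacks, and one
direction of the criterion for tameness is left as an exercise.

Later treatments use homotopy fibers.  Dyckerhoff and Kapranov
\cite[Section 8.2]{DK}, \cite[Section 2]{Dyckerhoff} write the operator
as a pullback followed by integration along fibers, and use a base
change formula.  G\'alvez-Carrillo, Kock and Tonks
\cite[Lemma 3.8]{GKT} express the cardinality of a pullback through the
cardinalities of fibers, even for $\infty$-groupoids.

The simplest earlier argument we know, and the closest to ours, is the
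proof of that last formula for finite groupoids by Kock and M{\o}ller
\cite[Section 2]{KM}.  They regard the weak pullback as a category of
elements, and obtain its cardinality as a double sum from Leinster's
formula for the Euler characteristic of such a category
\cite[Proposition 2.8]{Leinster}.  They sort the terms by components of
the middle groupoid, and use Leinster's formula twice more to recognize
the factors as cardinalities of homotopy fibers.  To reach the theorem
by this route one must also identify the fibers of a composite span
with pullbacks of fibers, and convert between homotopy fibers and full
inverse images.  Behind Leinster's formula stand weightings,
coweightings, and the agreement of Euler characteristic with groupoid
cardinality.

We keep the double sum and its sorting, which are as in Kock and
M{\o}ller's calculation, and remove the steps before and after.  The
terms of our sum are cardinalities of subgroupoids of the composite span
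itself, each found by one division, and the sorted sum is already the
matrix product.  So there is no auxiliary groupoid to build and no
equivalence to check.  Moreover, the later treatments assume finiteness
conditions that make each matrix entry a finite sum, so as stated they
do not cover all tame spans.  By computing in $[0,\infty]$ we cover
every span, and can then read off which ones are tame.

The results below are those of \cite{BHW}; only the shortened proof is
offered as new.  Nor is division a new principle.  Lemma \ref{division}
is a form of the orbit--stabilizer count.  When $F$ contains every
object it is a special case of \cite[Lemma 33]{BHW}, and in Leinster's
language it amounts to using the weighting equal to $1/n$ on $F$ and
zero elsewhere.  The observation that a morphism in a weak pullback
is fixed by its source and its two components is also taken from the
original proof.

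Section \ref{degroupoidification} recalls the definitions and states
the theorem.  Section \ref{operators} does the count, constructs the
operator and determines which spans are tame.  Section \ref{properties}
deduces functoriality, along with the theorem on inner products.
Appendix \ref{appendix} checks the standard fact that equivalence
classes of spans form a category.

\section{Degroupoidification}\label{degroupoidification}

As in \cite{BHW}, a groupoid is assumed to have a set of isomorphism
classes and finitely many morphisms between any two objects.  We write
$[x]$ for the isomorphism class of an object $x \in X$, and $\ul{X}$
for the set of these classes.  Sums of nonnegative terms take values in
$[0,\infty]$, with $0 \cdot \infty = 0$.  Such sums may be regrouped
and multiplied out freely.

\begin{definition}
The {\bf cardinality} of $X$ is
$|X| = \sum_{[x] \in \ul{X}} 1/|\Aut(x)|$, and $X$ is {\bf tame} when
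this is finite.
\end{definition}

Vectors in $\R^{\ul{X}}$, the space of all real functions on $\ul{X}$,
come from functors into $X$.

\begin{definition}
A functor $v \maps \Psi \to X$ makes the groupoid $\Psi$ a {\bf groupoid
over $X$}.  The {\bf full inverse image} $v^{-1}(x)$ is the full
subgroupoid of $\Psi$ on the objects $a$ with $v(a) \iso x$.  We put
\[  \dg{\Psi}([x]) = |v^{-1}(x)| \in [0,\infty], \]
and call $\Psi$ {\bf tame over $X$} when all these values are finite.
\end{definition}

Operators come from spans.

\begin{definition}
A {\bf span} from $X$ to $Y$ consists of a groupoid $S$ and two functors
\[\xymatrix{
 & S\ar[dl]_q\ar[dr]^p & \\
 Y & & X
}\]
called its {\bf legs}.  We write $S_{yx}$ for the full subgroupoid of $S$
on the objects $s$ with $q(s) \iso y$ and $p(s) \iso x$.  In the
{\bf identity span} $1_X$, both legs are the identity functor of $X$.
\end{definition}

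\noindent
We use the letters $p$ and $q$ for the legs of every span.

\begin{definition}
Let $S$ be a span from $X$ to $Y$ and $T$ a span from $Y$ to $Z$.  Their
{\bf composite} $TS$ is the following {\bf weak pullback}:
\begin{itemize}
\item its objects are triples $(t,s,\alpha)$ with $t \in T$, $s \in S$
and $\alpha \maps q(s) \to p(t)$;
\item its morphisms $(t,s,\alpha) \to (t',s',\alpha')$ are pairs
$(g \maps t \to t', \; f \maps s \to s')$ with
\begin{equation}\label{square}
   p(g) \, \alpha = \alpha' \, q(f).
\end{equation}
\end{itemize}
It is a span from $X$ to $Z$, with legs taking $(t,s,\alpha)$ to
$q(t) \in Z$ and $p(s) \in X$.
\end{definition}

A groupoid $\Psi$ over $X$ is the same as a span from $1$ to $X$, where
$1$ has one object and one morphism.  So a span $S$ from $X$ to $Y$
turns $\Psi$ into a groupoid $S\Psi$ over $Y$.

\begin{definition}
The span $S$ is {\bf tame} when $S\Psi$ is tame over $Y$ for every
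$\Psi$ that is tame over $X$.
\end{definition}

\begin{definition}\label{equivalence}
Spans $S$ and $S'$ from $X$ to $Y$ are {\bf equivalent} when there is an
equivalence of groupoids $J \maps S \to S'$ with natural isomorphisms
$\theta \maps p \To pJ$ and $\kappa \maps q \To qJ$.
\end{definition}

Here is what we shall prove.  It combines Theorems 34, 35, 36 and 41 of
\cite{BHW}.

\begin{theorem*}[Baez--Hoffnung--Walker]
Let $S$ be a span from $X$ to $Y$.
\begin{enumerate}
\item If $S$ is tame, exactly one linear operator
$\dg{S} \maps \R^{\ul{X}} \to \R^{\ul{Y}}$ satisfies
$\dg{S} \, \dg{\Psi} = \dg{S\Psi}$ for all $\Psi$ tame over $X$.  It is
given by
\[  (\dg{S}\psi)([y]) = \sum_{[x] \in \ul{X}} \;
    \sum_{[s] \in \ul{S_{yx}}} \frac{|\Aut(x)|}{|\Aut(s)|} \, \psi([x]). \]
\item The span $S$ is tame if and only if every groupoid $S_{yx}$ is tame
and, for each $y$, only finitely many classes $[x]$ have $S_{yx}$
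nonempty.
\item The assignments $X \mapsto \R^{\ul{X}}$ and $S \mapsto \dg{S}$
define a functor into real vector spaces, on the category whose objects
are groupoids and whose morphisms are equivalence classes of tame spans.
\end{enumerate}
\end{theorem*}

\begin{proof}
Parts 1 and 2 are Theorem \ref{main}, and part 3 is Theorem
\ref{functor}.
\end{proof}

\section{From Spans to Operators}\label{operators}

We begin by giving every span a matrix, without asking whether anything
converges.

\begin{definition}
The {\bf matrix} of a span $S$ from $X$ to $Y$ has rows indexed by
$\ul{Y}$, columns indexed by $\ul{X}$, and entries
\begin{equation}\label{matrix}
 M(S)_{yx} \; = \; |\Aut(x)| \, |S_{yx}| \; = \;
 \sum_{[s] \in \ul{S_{yx}}} \frac{|\Aut(x)|}{|\Aut(s)|}
 \; \in \; [0,\infty].
\end{equation}
\end{definition}

\noindent
For a groupoid $\Psi$ over $X$, seen as a span from $1$ to $X$, this
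matrix is the single column $\dg{\Psi}$.

\subsection{Composites Give Matrix Products}

The only fact about groupoids that we use is this: $\hom(c,c')$ has
$|\Aut(c)| = |\Aut(c')|$ elements if $c \iso c'$, as one sees by
composing with a fixed isomorphism, and it is empty otherwise.

\begin{lemma}\label{division}
Let $F$ be a finite set of objects of a groupoid $P$, and let $n$ be a
positive integer.  If each object of $P$ has exactly $n$ morphisms into
$F$, then $|P| = |F|/n$.
\end{lemma}

\begin{proof}
The hypothesis says that $|F \cap [c]| \, |\Aut(c)| = n$ for every object
$c$.  In particular every isomorphism class meets $F$, and
\[  |P| = \sum_{[c]} \frac{1}{|\Aut(c)|}
        = \sum_{[c]} \frac{|F \cap [c]|}{n} = \frac{|F|}{n}. \qedhere \]
\end{proof}

\begin{proposition}\label{product}
For any spans $S$ from $X$ to $Y$ and $T$ from $Y$ to $Z$,
\[  M(TS) = M(T) \, M(S). \]
In particular, $\dg{S\Psi} = M(S) \, \dg{\Psi}$ for any groupoid $\Psi$
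over $X$.
\end{proposition}

\begin{proof}
Fix $t \in T$ and $s \in S$.  Let $P_{t,s}$ be the full subgroupoid of
$TS$ on the objects $(t',s',\alpha')$ with $t' \iso t$ and $s' \iso s$,
and let $F$ be the set of objects of the form $(t,s,\alpha)$.

Take any object $(t',s',\alpha')$ of $P_{t,s}$.  By Equation
\ref{square}, each pair $g \maps t' \to t$, $f \maps s' \to s$ is a
morphism from this object to exactly one member of $F$, namely the one
with $\alpha = p(g) \, \alpha' \, q(f)^{-1}$.  There are
$|\Aut(t)| \, |\Aut(s)|$ such pairs, so Lemma \ref{division} gives
\[  |P_{t,s}| = \frac{|\hom(q(s),p(t))|}{|\Aut(t)| \, |\Aut(s)|}. \]
The numerator is $|\Aut(y)|$ if $q(s)$ and $p(t)$ lie in the same class
$[y]$, and zero if they lie in different classes.

Now $(TS)_{zx}$ is the disjoint union of the groupoids $P_{t,s}$, over
all $[t]$ with $q(t) \iso z$ and all $[s]$ with $p(s) \iso x$.  Sorting
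the nonzero terms by $[y]$, we get
\[  M(TS)_{zx}
  = \sum_{[y]} \; \sum_{[t] \in \ul{T_{zy}}} \; \sum_{[s] \in \ul{S_{yx}}}
    \frac{|\Aut(y)|}{|\Aut(t)|} \, \frac{|\Aut(x)|}{|\Aut(s)|}
  = \sum_{[y]} M(T)_{zy} \, M(S)_{yx}. \qedhere \]
\end{proof}

Note that $TS$ meets our standing assumptions on groupoids.  Its
hom-sets are plainly finite, and each $P_{t,s}$ has finitely many
isomorphism classes because they all meet $F$.

\subsection{Tame Spans Give Row-Finite Matrices}

To test a span we need enough vectors.  The following fact is used
without proof in \cite{BHW}.

\begin{lemma}\label{vectors}
Every function $\psi \maps \ul{X} \to [0,\infty)$ equals $\dg{\Psi}$ for
some $\Psi$ tame over $X$.
\end{lemma}

\begin{proof}
Using its integer part and binary expansion, write each $\psi([x])$ as a
sum, possibly empty or infinite, of reciprocals of positive integers.
For each term $1/m$ take a copy of the one-object groupoid $\Z/m$,
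sending its object to $x$ and all its morphisms to $1_x$.  Let $\Psi$ be
the disjoint union of all these copies.
\end{proof}

Call a matrix {\bf row-finite} if its entries are finite and only
finitely many in each row are nonzero.  The entry $M(S)_{yx}$ is finite
just when $S_{yx}$ is tame, and nonzero just when $S_{yx}$ is nonempty.
So the first two parts of the main theorem take this form:

\begin{thm}\label{main}
A span $S$ from $X$ to $Y$ is tame if and only if $M(S)$ is row-finite.
In that case, multiplication by $M(S)$ is the unique linear operator
$\dg{S} \maps \R^{\ul{X}} \to \R^{\ul{Y}}$ with
$\dg{S} \, \dg{\Psi} = \dg{S\Psi}$ for all $\Psi$ tame over $X$.
\end{thm}

\begin{proof}
Write $M = M(S)$, and suppose it is row-finite.  Multiplication by $M$
involves only finite sums, so it is a linear operator
$\dg{S} \maps \R^{\ul{X}} \to \R^{\ul{Y}}$.  For $\Psi$ tame over $X$,
Proposition \ref{product} gives $\dg{S\Psi} = \dg{S} \, \dg{\Psi}$.
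These values are finite, so $S$ is tame.  The operator is unique because,
by Lemma \ref{vectors}, every vector in $\R^{\ul{X}}$ is a difference of
two vectors of the form $\dg{\Psi}$.

Suppose instead that row $[y]$ has an infinite entry or infinitely many
nonzero entries.  Set $\psi([x]) = 1/M_{yx}$ when $0 < M_{yx} < \infty$,
and $\psi([x]) = 1$ otherwise.  Lemma \ref{vectors} gives a tame $\Psi$
over $X$ with $\dg{\Psi} = \psi$.  In the sum
\[  \dg{S\Psi}([y]) = \sum_{[x]} M_{yx} \, \psi([x]) \]
each finite nonzero entry contributes $1$ and each infinite entry
contributes $\infty$.  So the sum is infinite, and $S$ is not tame.
\end{proof}

\begin{example}
\textup{
Let $E$ be the groupoid of finite sets, so that $\R^{\ul{E}}$ is the
space of formal power series.  Consider the span from $E$ to $E$ in
which $q$ is the identity of $E$ and $p$ adds one point to a set.  Row $n$
of its matrix has one nonzero entry, $(n+1)!/n! = n+1$, in column $n+1$.
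So this span is tame, and its operator is differentiation.  The span
$1 \leftarrow E \to 1$ is also tame, though its single entry is the
infinite sum $\sum 1/n! = e$.
}
\end{example}

\section{Properties of the Operators}\label{properties}

The remaining results are now statements about matrices.

\subsection{Functoriality}

\begin{thm}\label{functor}
Groupoids and equivalence classes of tame spans form a category, on which
$X \mapsto \R^{\ul{X}}$, $S \mapsto \dg{S}$ is a functor into real vector
spaces.
\end{thm}

\begin{proof}
A product of row-finite matrices is row-finite, and it acts as the
composite of their operators, since all the sums involved are finite.
So if $S$ and $T$ are composable tame spans, Proposition \ref{product}
and Theorem \ref{main} show that $TS$ is tame and
$\dg{TS} = \dg{T} \, \dg{S}$.  By Equation \ref{matrix}, $M(1_X)$ is the
identity matrix, so $1_X$ is tame and gives the identity operator.

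An equivalence of spans gives a bijection $\ul{S} \to \ul{S'}$ preserving
$|\Aut(s)|$, $[p(s)]$ and $[q(s)]$.  Hence $M(S) = M(S')$, so tameness and
the operator depend only on the equivalence class.  Equivalence classes
of all spans form a category by Proposition \ref{category}.  We have just
shown that the tame ones form a subcategory, and that
$S \mapsto \dg{S}$ is a functor on it.
\end{proof}

\subsection{Inner Products}

The same count gives \cite[Theorem 45]{BHW}, including the completeness
statement that is left to the reader there.  Let $\Phi$ and $\Psi$ be
groupoids over $X$.  Swapping the legs of $\Phi$ gives a span
$\Phi^\dagger$ from $X$ to $1$, and the {\bf inner product}
$\ip{\Phi}{\Psi}$ is the groupoid $\Phi^\dagger \Psi$.  We call $\Psi$
{\bf square-integrable} if $\ip{\Psi}{\Psi}$ is tame, and let $L^2(X)$ be
the linear span of the vectors $\dg{\Psi}$ for such $\Psi$.

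\begin{thm}\label{inner}
The space $L^2(X)$ carries exactly one inner product with
$\ip{\dg{\Phi}}{\dg{\Psi}} = |\ip{\Phi}{\Psi}|$ for all square-integrable
$\Phi$ and $\Psi$, and this makes it a real Hilbert space.
\end{thm}

\begin{proof}
The matrix of $\Phi^\dagger$ is a row with entries
$|\Aut(x)| \, \dg{\Phi}([x])$, so by Proposition \ref{product},
\[  |\ip{\Phi}{\Psi}| =
    \sum_{[x]} |\Aut(x)| \, \dg{\Phi}([x]) \, \dg{\Psi}([x]). \]
The right side is the formula for the inner product in the Hilbert space
$\ell^2$ of functions on $\ul{X}$ that are square-summable with weights
$|\Aut(x)|$.  Thus $\Psi$ is square-integrable just when
$\dg{\Psi} \in \ell^2$.  By Lemma \ref{vectors}, the positive and
negative parts of any element of $\ell^2$ are of this form.  So
$L^2(X) = \ell^2$, and uniqueness follows from bilinearity.
\end{proof}

\appendix
\section{Review of Spans}\label{appendix}

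The material here is standard.  It involves no cardinalities, and is
needed only to know that the domain of the functor in Theorem
\ref{functor} is a category.  We use the fact that a functor $J$ is an
equivalence if and only if it is full, faithful and essentially
surjective, and that it then has a weak inverse $K$ with natural
isomorphisms $\gamma \maps KJ \To 1$ and $\gamma' \maps JK \To 1$
satisfying $J(\gamma_s) = \gamma'_{Js}$ \cite[Section IV.4]{MacLane}.

Given an equivalence of spans $(J,\theta,\kappa)$, choose $K$ in this way
and put $\theta'_{u} = (p(\gamma'_{u}) \, \theta_{Ku})^{-1}$ for
$u \in S'$.  This definition and the naturality of $\theta$ give
\[  p(\gamma'_{u}) \, \theta_{Ku} \, \theta'_{u} = 1, \qquad
    p(\gamma_s) \, \theta'_{Js} \, \theta_s = 1, \]
and likewise for the other leg.  These are the equations required in
\cite[Definition 61]{BHW}, so that definition gives the same relation as
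Definition \ref{equivalence}.  The construction also shows that the
relation is symmetric; it is clearly reflexive and transitive.

\begin{proposition}\label{category}
Composition of spans respects equivalence, and is associative and unital
up to equivalence.
\end{proposition}

\begin{proof}
Given an equivalence $(J,\theta,\kappa)$ from $S$ to $S'$, define a
functor $TS \to TS'$ by
\[  (t,s,\alpha) \mapsto (t,Js,\alpha \kappa_s^{-1}), \qquad
    (g,f) \mapsto (g,Jf). \]
Since $\kappa$ is natural, $(g,f)$ satisfies Equation \ref{square} if and
only if $(g,Jf)$ does.  So this functor is well defined, full and
faithful.  Its image contains every object whose second entry has the
form $Js$.  Any object $(t,u,\alpha)$ is carried to one of these by
$(1_t,f)$, for an isomorphism $f \maps u \to Js$, so the functor is
essentially surjective.  It commutes with one leg exactly and with the
other up to $\theta$.  The argument for an equivalence from $T$ to $T'$
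is symmetric.

For associativity, an object of either $(TS)R$ or $T(SR)$ consists of
objects $t,s,r$ with morphisms $q(r) \to p(s)$ and $q(s) \to p(t)$.  A
morphism in either is a triple of morphisms obeying the same two
instances of Equation \ref{square}.  So rebracketing is an isomorphism,
and it commutes with the legs.

Finally, the functor $S \to 1_Y S$ given by $s \mapsto (q(s),s,1)$ and
$f \mapsto (q(f),f)$ commutes with the legs, and is full and faithful by
Equation \ref{square}.  It is essentially surjective because
$(\alpha,1_s)$ is a morphism from $(q(s),s,1)$ to $(y,s,\alpha)$.  In the
same way, $s \mapsto (s,p(s),1)$ gives an equivalence $S \to S 1_X$.
\end{proof}

\end{document}
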